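# An elementary proof of comparison, Lipschitz preservation and convexity preservation in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Manfredi and Zhou proved a comparison principle for unbounded viscosity solutions of semilinear parabolic equations in the Heisenberg group. They also proved that right-invariant Lipschitz continuity and right-invariant horizontal convexity are preserved. We derive all three theorems from one maximum principle with a short, self-contained proof. The proof does not use the Crandall–Ishii lemma, Jensen's lemma or Alexandrov's theorem. Its only second-order tool is the Poisson integral on a Euclidean ball. It also replaces exponential growth by Gaussian growth. Finally, we show that the concavity assumption on the Hamiltonian is necessary for convexity preservation.

## 1. Statement and background

The Heisenberg group $\mathbb H$ is $\mathbb R^3$ with the product
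$$(x,y,z)(x',y',z')=\bigl(x+x',\,y+y',\,z+z'+\tfrac12(xy'-x'y)\bigr).$$
The fields $X_1=\partial_x-\frac y2\partial_z$ and $X_2=\partial_y+\frac x2\partial_z$ are left invariant, and $\nabla_H=(X_1,X_2)$. For $p=(x,y,z)$ put
$$|p|_G=\bigl((x^2+y^2)^2+16z^2\bigr)^{1/4},\qquad \langle p\rangle=(1+x^4+y^4+16z^2)^{1/4},$$
and let $d_R(p,q)=|pq^{-1}|_G$. The symbols $|\cdot|$, $D$ and $D^2$ are Euclidean. Let $\mathbb H_0=\{z=0\}$. A function $g$ is *right h-convex* if
$$g(hp)+g(h^{-1}p)\ge 2g(p)\qquad(p\in\mathbb H,\ h\in\mathbb H_0).$$

Fix a symmetric positive semidefinite $2\times2$ matrix $A$, and set
$$\mathcal L=\sum_{i,j}A_{ij}X_iX_j=\operatorname{tr}\bigl(A(\nabla_H^2)^*\bigr),\qquad P=\partial_t-\mathcal L.$$
We study
$$Pu+f(p,\nabla_Hu)=0\qquad\text{in }\mathbb H\times(0,\infty).\tag{E}$$

A $C^2$ function $\psi$ *touches $u$ from above* at a point if $u-\psi$ has a local maximum there. A *subsolution* is an upper semicontinuous function $u:\mathbb H\times[0,\infty)\to\mathbb R$ such that $P\psi+f(p,\nabla_H\psi)\le0$ at every such point with $t>0$. Supersolutions are defined symmetrically, and a solution is both. By Taylor's formula, sub- and supersolutions defined through subelliptic jets are sub- and supersolutions in this sense.

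We assume:

* **(A1)** $|f(p,\xi)-f(p,\xi')|\le L|\xi-\xi'|$ for all $p,\xi,\xi'$.
* **(U)** $f$ is continuous, and on each compact subset of $\mathbb H$ the functions $f(\cdot,\xi)$, $\xi\in\mathbb R^2$, have a common modulus of continuity.

A function $w$ has a *Gaussian upper bound* if for each $T>0$ there are $C,k>0$ with $w\le Ce^{k\langle p\rangle^2}$ on $\mathbb H\times[0,T]$.

**Theorem 1.** *Assume (A1) and (U).*

**(a) Comparison.** *Let $u$ be a subsolution and $v$ a supersolution of (E), and suppose that $u-v$ has a Gaussian upper bound. If $u\le v$ at $t=0$, then $u\le v$ everywhere.*

*In (b) and (c), let $u$ be a solution such that $|u|$ has a Gaussian upper bound.*

**(b) Lipschitz preservation.** *Suppose that $|f(p,\xi)-f(q,\xi)|\le L_0d_R(p,q)$ for all $p,q,\xi$, where $L_0\ge0$. If $u(\cdot,0)$ is $\Lambda$-Lipschitz for $d_R$, then $u(\cdot,t)$ is $(\Lambda+L_0t)$-Lipschitz for $d_R$.*

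**(c) Convexity preservation.** *Suppose that*
$$f(hp,\xi)+f(h^{-1}p,\xi')\le2f\Bigl(p,\frac{\xi+\xi'}2\Bigr)\qquad(p\in\mathbb H,\ h\in\mathbb H_0,\ \xi,\xi'\in\mathbb R^2).\tag{1}$$
*If $u(\cdot,0)$ is right h-convex, then so is $u(\cdot,t)$ for all $t\ge0$.*

### Previous results

Liu, Manfredi and Zhou [LMZ] proved Theorem 1 with the growth bound $Ce^{k\langle p\rangle}$. Part (a) is their Theorem 1.1, part (b) is their Theorems 1.2 and 4.2, and part (c) is their Theorems 1.3 and 5.3. They assume (A1) and
$$|f(p,\xi)-f(q,\xi)|\le L_2(R)\,d_R(p,q)\qquad(|p|,|q|\le R,\ \xi\in\mathbb R^2).$$
These imply (U), since $d_R$ is continuous and vanishes on the diagonal. Their Theorems 4.2 and 5.3 also assume $|f(p,\xi)|\le C(1+|\xi|)$, which we do not need.

Their proof of (a) doubles the variables and applies a Heisenberg version of the Crandall–Ishii lemma. It then estimates a $6\times6$ Hessian and its square, using calculations of Bieske and a computer algebra system. Their proof of (c) repeats this with tripled variables and $9\times9$ matrices.

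Earlier, Wang [W] proved comparison for fully nonlinear left-invariant stationary equations on bounded domains in Carnot groups. He used a group sup-convolution, a blow-up to constant coefficients, and the theorems of Alexandrov and Jensen. Haller Martin [HM] proved a parabolic comparison principle under polynomial growth. Later, Liu and Zhou [LZ] obtained convexity results for stationary equations by a convex envelope method, assuming a comparison principle. I know of no later simplification of the proofs in [LMZ].

### What is new

The main contribution is the proof.

1. **The deep second-order tools are removed.** The standard proof of the Crandall–Ishii lemma combines sup-convolution with Alexandrov's theorem and Jensen's lemma [CIL, Appendix]. Thus the methods of both [LMZ] and [W] rest on these two results. We replace them by an elementary observation. Near the relevant maximum point, each regularized subsolution becomes an ordinary subharmonic function after a common linear change of variables and the subtraction of a quadratic.
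2. **One argument gives all three parts.** There are no jets, block matrices or machine calculations.
3. **The growth class is larger.** The exponent $2$ in $e^{k\langle p\rangle^2}$ cannot be increased. Indeed, Tychonoff's nonzero solutions of $u_t=u_{xx}$ with zero initial data [T] solve (E) with $A=I$ and $f=0$.

The group sup-convolution is Wang's adaptation [W] of [JLS], used here with a quadratic penalty. Freezing coefficients at a maximum also appears in [W]. The Gaussian barrier is classical, and the deduction of (b) from (a) is that of [LMZ]. The statement of Lemma 2 follows from the standard theory (compare [CIL, HL]). It is its elementary proof that I have not found elsewhere. That proof uses the linearity of (E) in the second derivatives, and I make no claim about fully nonlinear equations.

Beyond calculus, the proof of Theorem 1 uses two textbook facts.

* A convex function on an open ball is continuous and has a subgradient at each point. Its subgradients are locally bounded, and a limit of subgradients at points $\zeta_j\to\zeta$ is a subgradient at $\zeta$.
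* A continuous function on a sphere has a continuous harmonic extension to the ball. The value of the extension at the centre is the average over the sphere.

## 2. Adding semiconvex subsolutions

A function $v$ is *semiconvex* if, locally, $v+\frac K2|\zeta|^2$ is convex for some $K\ge0$.

**Lemma 2.** *Let $\Omega\subset\mathbb R^n$ be open, and let $a$ be a continuous field of symmetric positive semidefinite matrices on $\Omega$. For $i=1,\dots,m$, let $H_i\in C(\Omega\times\mathbb R^n)$ and let $v_i$ be semiconvex. Suppose that*
$$\operatorname{tr}\bigl(a(\zeta)D^2\psi(\zeta)\bigr)\ge H_i(\zeta,D\psi(\zeta))$$
*whenever $\psi$ touches $v_i$ from above at $\zeta\in\Omega$. If $\phi$ touches $\sum_i v_i$ from above at $\zeta_0\in\Omega$, then there are $\eta_i\in\mathbb R^n$ with*
$$\sum_i\eta_i=D\phi(\zeta_0),\qquad \sum_iH_i(\zeta_0,\eta_i)\le\operatorname{tr}\bigl(a(\zeta_0)D^2\phi(\zeta_0)\bigr).$$

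*Proof.* Adjoin $-\phi$ as one more summand, with $H(\zeta,\eta)=-\operatorname{tr}(a(\zeta)D^2\phi(\zeta))$. It satisfies the hypothesis because $a\ge0$. So we may assume $\phi=0$. We may also assume that $\zeta_0=0$ and that each $\tilde v_i=v_i+\frac K2|\zeta|^2$ is convex on a ball about $0$.

*Gradients.* Let $\eta_i$ be any subgradient of $\tilde v_i$ at $0$. For small $\zeta$,
$$0\ge\sum_i\bigl(v_i(\zeta)-v_i(0)\bigr)\ge\Bigl(\sum_i\eta_i\Bigr)\cdot\zeta-\frac{mK}2|\zeta|^2,$$
so $\sum_i\eta_i=0$. This holds for every choice of the subgradients, so each $\eta_i$ is unique. Hence all subgradients of $\tilde v_i$ at $\zeta$ tend to $\eta_i$, uniformly, as $\zeta\to0$.

Suppose that $\psi$ touches $v_i$ from above at $\zeta$. Then $\psi+\frac K2|\cdot|^2$ touches from above any supporting affine function of $\tilde v_i$ at $\zeta$. Therefore
$$D\psi(\zeta)+K\zeta\ \text{ is a subgradient of }\tilde v_i\text{ at }\zeta,\qquad D^2\psi(\zeta)\ge-KI.\tag{2}$$

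*Freezing the coefficients.* Fix $\delta>0$ and let $b=a(0)+\delta I$, which is positive definite. By (2) and continuity, there is a ball $B$ about $0$, independent of $\psi$, such that
$$0\le b-a(\zeta)\le2\delta I,\qquad H_i(\zeta,D\psi(\zeta))>H_i(0,\eta_i)-\delta$$
whenever $\psi$ touches $v_i$ from above at $\zeta\in B$. At such a point, (2) gives $\operatorname{tr}((b-a)D^2\psi)\ge-2nK\delta$. Thus
$$\operatorname{tr}\bigl(bD^2\psi(\zeta)\bigr)>c_i:=H_i(0,\eta_i)-(2nK+1)\delta.\tag{3}$$

*Averaging.* On a small ball $\{|s|\le r\}\subset\mathbb R^n$, set
$$V_i(s)=v_i(b^{1/2}s)-\frac{c_i}{2n}|s|^2.$$
By (3), a function touching $V_i$ from above at an interior point has strictly positive Laplacian there. So no harmonic function does so. Hence $V_i$ lies below the harmonic extension of its boundary values, and $V_i(0)$ is at most the average of $V_i$ over $\{|s|=r\}$. Summing over $i$ gives
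$$\frac{r^2}{2n}\sum_ic_i\le\operatorname*{average}_{|s|=r}\ \sum_i\bigl(v_i(b^{1/2}s)-v_i(0)\bigr)\le0.$$
Thus $\sum_ic_i\le0$. Letting $\delta\to0$ gives $\sum_iH_i(0,\eta_i)\le0$. ∎

The lemma applies to our operator in the variable $\zeta=(x,y,z,t)\in\mathbb R^4$. Indeed,
$$\nabla_H\psi=\sigma D\psi,\qquad \mathcal L\psi=\operatorname{tr}(\sigma^{T}A\sigma\,D^2\psi),\qquad \sigma=\begin{pmatrix}1&0&-y/2&0\\0&1&x/2&0\end{pmatrix}.\tag{4}$$
The first-order terms $\pm\frac12\partial_z$ of $X_1X_2$ and $X_2X_1$ cancel because $A$ is symmetric.

## 3. A maximum principle for sums

**Proposition 3.** *For $i=1,\dots,m$, let $f_i$ satisfy (U), and let $u_i$ be a subsolution of $Pu_i+f_i(p,\nabla_Hu_i)=0$. Suppose that*
$$\sum_if_i(p,\xi_i)\ge-L\Bigl|\sum_i\xi_i\Bigr|\qquad\text{for all }p,\xi_1,\dots,\xi_m.\tag{5}$$
*If $w=\sum_iu_i$ has a Gaussian upper bound and $w(\cdot,0)\le0$, then $w\le0$.*

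*Proof.* **Step 1: a barrier.** Let $N=\langle p\rangle^4$ and $\rho=N^{1/2}\ge1$. We have
$$X_1N=4x^3-16yz,\qquad X_2N=4y^3+16xz,$$
and each $X_iX_jN$ is a linear combination of $x^2,xy,y^2,z$. Since $x^2,y^2,|z|\le\rho$, the chain rule gives $X_i\rho=O(\rho^{1/2})$ and $X_iX_j\rho=O(1)$. So there is $M>1$, depending only on $A$ and $L$, such that
$$\mathcal Le^{\gamma\rho}+L|\nabla_He^{\gamma\rho}|\le(M-1)\gamma^2\rho\,e^{\gamma\rho}\qquad\text{for every constant }\gamma\ge1.$$

Fix $T$, and take $C,k>0$ with $w\le Ce^{k\rho}$ for $t\le T+1$. Put $\tau=1/(M(k+1))<1$. We shall prove $w\le0$ for $t<\tau$. Repeating the argument from the times $\tau/2,\ 2\tau/2,\dots$ then covers $[0,T]$.

For $\theta>0$ and $0\le t<\tau$, define
$$\phi=\theta e^{\gamma(t)\rho},\qquad\gamma(t)=\frac1{M(\tau-t)}\ge k+1.$$
Since $\gamma'=M\gamma^2$,
$$P\phi-L|\nabla_H\phi|\ge\gamma^2\rho\,\phi\ge\theta.\tag{6}$$

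Suppose that $w>0$ at some point with $t<\tau$. Fix $\theta$ so small that
$$S=\{(p,t)\in\mathbb H\times[0,\tau):w\ge\phi\}$$
is nonempty. On $S$ we have $(\gamma-k)\rho\le\log(C/\theta)$. Both factors are at least $1$, so $\gamma$ and $\rho$ are bounded on $S$. Also, $S$ is relatively closed by upper semicontinuity, and it misses $\{t=0\}$. Hence $S$ is a compact subset of $\mathbb H\times(0,\tau)$. Choose a compact box $Q\subset\mathbb H\times(0,\tau)$ containing $S$ in its interior.

**Step 2: regularization.** Regard $\mathbb R^4$ as the product group $\mathbb H\times\mathbb R$. Then $P$ and $\nabla_H$ commute with left translations. Define
$$u_i^\varepsilon(\zeta)=\max_{\omega\in Q}\Bigl\{u_i(\omega)-\frac{|\omega\zeta^{-1}|^2}{\varepsilon}\Bigr\},\qquad w^\varepsilon=\sum_iu_i^\varepsilon.$$
Clearly $u_i^\varepsilon\ge u_i$ on $Q$. The map $\zeta\mapsto\omega\zeta^{-1}$ is affine, with coefficients bounded for $\omega\in Q$. So $u_i^\varepsilon$ is a supremum of quadratic polynomials with uniformly bounded Hessians. It is therefore semiconvex, and in particular continuous.

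If $\zeta\in Q$ and $w^\varepsilon(\zeta)>0$, any maximizers $\omega_i$ in the definition of $u_i^\varepsilon(\zeta)$ satisfy
$$\sum_i|\omega_i\zeta^{-1}|^2\le\varepsilon\sum_i\max_Qu_i.$$
Since $h\zeta-\zeta$ is linear in $h$, with coefficients bounded for $\zeta\in Q$, this gives
$$|\omega_i-\zeta|\le C_1\sqrt\varepsilon,\tag{7}$$
with $C_1$ independent of $\zeta$ and $\varepsilon$.

Let $\zeta_\varepsilon$ maximize $w^\varepsilon-\phi$ over $Q$. Since $S\ne\emptyset$, the maximizers $\omega_i$ at $\zeta_\varepsilon$ satisfy
$$\sum_iu_i(\omega_i)\ge w^\varepsilon(\zeta_\varepsilon)\ge\phi(\zeta_\varepsilon)>0.$$
By (7) and upper semicontinuity, every limit point of $\zeta_\varepsilon$ as $\varepsilon\to0$ lies in $S$. So, for small $\varepsilon$, the point $\zeta_\varepsilon$ lies in the open set
$$\Omega_\varepsilon=\{\zeta\in Q:\ w^\varepsilon(\zeta)>0,\ \operatorname{dist}(\zeta,\partial Q)>C_1\sqrt\varepsilon\}.$$

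Let $\psi$ touch $u_i^\varepsilon$ from above at $\zeta=(p,t)\in\Omega_\varepsilon$. Write a maximizer as $\omega=h\zeta=(q,t')$. By (7), $\omega$ is interior to $Q$. For $\zeta'$ near $\zeta$ we therefore have
$$u_i(h\zeta')-|h|^2/\varepsilon\le u_i^\varepsilon(\zeta'),$$
with equality at $\zeta'=\zeta$. Thus $\psi(h^{-1}\,\cdot)$ touches $u_i$ from above at $\omega$. Left invariance gives $P\psi(\zeta)+f_i(q,\nabla_H\psi(\zeta))\le0$. By (7) and (U),
$$P\psi(\zeta)+f_i(p,\nabla_H\psi(\zeta))\le\mu_\varepsilon,\tag{8}$$
where $\mu_\varepsilon\to0$ and $\mu_\varepsilon$ does not depend on $i$, $\zeta$ or $\psi$.

**Step 3: conclusion.** By (4) and (8), Lemma 2 applies to the functions $u_i^\varepsilon$ on $\Omega_\varepsilon$, with
$$a=\sigma^TA\sigma,\qquad H_i(\zeta,\eta)=\eta\cdot e_4+f_i(p,\sigma\eta)-\mu_\varepsilon,$$
where $e_4$ is the time direction. The function $\phi$ touches $w^\varepsilon$ from above at $\zeta_\varepsilon=(p_\varepsilon,t_\varepsilon)$. The lemma gives vectors $\xi_i=\sigma\eta_i$ such that, at this point,
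$$\sum_i\xi_i=\nabla_H\phi,\qquad P\phi+\sum_if_i(p_\varepsilon,\xi_i)\le m\mu_\varepsilon.$$
By (5) and (6),
$$\theta\le P\phi-L|\nabla_H\phi|\le m\mu_\varepsilon.$$
This is false for small $\varepsilon$. ∎

## 4. Proof of Theorem 1

**(a)** Apply Proposition 3 with
$$u_1=u,\quad f_1=f,\qquad u_2=-v,\quad f_2(p,\xi)=-f(p,-\xi).$$
Condition (5) follows from (A1).

For (b) and (c), note that $u(hp,t)$ solves (E) with Hamiltonian $f(hp,\xi)$, by left invariance. This Hamiltonian satisfies (U). The group law gives $\langle hp\rangle\le C_h\langle p\rangle$, so $|u(hp,t)|$ has a Gaussian upper bound for each fixed $h\in\mathbb H$.

**(b)** Fix $h\in\mathbb H$. Since $d_R(hp,p)=|h|_G$, the function
$$v(p,t)=u(hp,t)+(\Lambda+L_0t)|h|_G$$
is a supersolution of (E), and $u\le v$ at $t=0$. By (a), $u\le v$. Taking $h=qp^{-1}$ gives $u(p,t)-u(q,t)\le(\Lambda+L_0t)d_R(p,q)$ for all $p,q$.

**(c)** Fix $h\in\mathbb H_0$. The functions
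$$u_1=2u(p,t),\qquad u_2=-u(hp,t),\qquad u_3=-u(h^{-1}p,t)$$
are subsolutions for the Hamiltonians
$$f_1=2f(p,\xi/2),\qquad f_2=-f(hp,-\xi),\qquad f_3=-f(h^{-1}p,-\xi).$$
By (1) and (A1),
$$\sum_if_i(p,\xi_i)\ge2f\Bigl(p,\frac{\xi_1}2\Bigr)-2f\Bigl(p,-\frac{\xi_2+\xi_3}2\Bigr)\ge-L|\xi_1+\xi_2+\xi_3|.$$
Since $u_1+u_2+u_3\le0$ at $t=0$, Proposition 3 gives the same inequality for all $t$. This is right h-convexity. ∎

## 5. A complement: concavity is necessary

This section is not needed for Theorem 1. In [LMZ, Section 1 and Remark 5.4] it is asked whether concavity in the gradient can be dropped, as it can in Euclidean space. Liu and Zhou [LZ] gave an example showing that it cannot be dropped for stationary equations. For the evolution equation with $f=f(\xi)$, preservation fails for *every* nonconcave Lipschitz $f$.

**Proposition 4.** *Let $f=f(\xi)$ be Lipschitz. Then (E) preserves right h-convexity, for all solutions $u$ such that $|u|$ has a Gaussian upper bound, if and only if $f$ is concave.*

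*Proof.* Sufficiency is Theorem 1(c). For necessity, take the initial value $z$. It satisfies the right h-convexity inequality with equality. Also, $\mathcal Lz=0$ and $\nabla_Hz=(-y/2,x/2)$.

Put $F(x,y)=f(-y/2,x/2)$. Given $\delta>0$, mollify $F$ to obtain $F_\delta$ with $|F-F_\delta|\le\delta$ and with bounded first and second derivatives. The function $v=z-tF_\delta$ satisfies
$$|Pv+f(\nabla_Hv)|=\bigl|-F_\delta+t\mathcal LF_\delta+f(\nabla_Hz-t\nabla_HF_\delta)\bigr|\le\delta+2C_\delta t$$
for some constant $C_\delta$. So $v\pm(\delta t+C_\delta t^2)$ are a supersolution and a subsolution, both equal to $z$ at $t=0$.

By Theorem 1(a) and Perron's method [CIL, Section 4], the supremum of the subsolutions between one such pair is a solution $u$ with initial value $z$. By Theorem 1(a) again, $u$ lies between the pair for every $\delta$. Hence
$$\frac{u(\cdot,t)-z}{t}\longrightarrow-F\qquad\text{uniformly as }t\downarrow0.$$
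If $u(\cdot,t)$ is right h-convex for all $t$, then so are these quotients, and so is $-F$. For a continuous function of $(x,y)$ alone, this is ordinary convexity. Thus $f$ is concave. ∎

## References

[CIL] M. G. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.

[HL] F. R. Harvey and H. B. Lawson, Jr., *The AE theorem and addition theorems for quasi-convex functions*, arXiv:1309.1770.

[HM] E. Haller Martin, *Horizontal Gauss curvature flow of graphs in Carnot groups*, arXiv:0902.1760.

[JLS] R. Jensen, P.-L. Lions and P. E. Souganidis, *A uniqueness result for viscosity solutions of second order fully nonlinear partial differential equations*, Proc. Amer. Math. Soc. 102 (1988), 975–978.

[LMZ] Q. Liu, J. J. Manfredi and X. Zhou, *Lipschitz continuity and convexity preserving for solutions of semilinear evolution equations in the Heisenberg group*, arXiv:1603.08986.

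[LZ] Q. Liu and X. Zhou, *Horizontal convex envelope in the Heisenberg group and applications to sub-elliptic equations*, arXiv:1907.01701.

[T] A. Tychonoff, *Théorèmes d'unicité pour l'équation de la chaleur*, Mat. Sbornik 42 (1935), 199–216.

[W] C. Wang, *The comparison principle for viscosity solutions of fully nonlinear subelliptic equations in Carnot groups*, arXiv:math/0309078.
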